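\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Pext}{\mathrm{Pext}}
\newcommand{\ev}{\mathrm{ev}}

\title[Automatic continuity for groups of infinite $C^*$-algebras]{Automatic continuity for unitary and automorphism groups of infinite $C^*$-algebras}
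\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use the Banach--Lie structure of unitary groups to prove automatic continuity theorems. If $A$ is a properly infinite unital $C^*$-algebra, then every homomorphism from the unitary group $U(A)$, with the norm topology, into a separable topological group is continuous. We deduce that the same holds for $\Aut(A)$ whenever $A$ is a unital Kirchberg algebra with countable $KK(A,A)$, in particular for all Cuntz algebras. The case of $\cO_2$ answers a question of Sabok. For unital Kirchberg algebras satisfying the UCT, we show that the group of approximately inner automorphisms has this property if and only if $\Pext(K_*(A),K_{*+1}(A))=0$.
\end{abstract}

\section{Introduction}
A topological group has the \emph{automatic continuity property} if all its homomorphisms into separable topological groups are continuous. The property is known for groups with ample generics \cite{KR07}, for several homeomorphism groups \cite{RS07}, for full groups of ergodic equivalence relations \cite{KT10}, for the automorphism group of the Lebesgue measure algebra \cite{BBM13}, for the unitary group of $\ell^2$ \cite{Ts13}, and for the isometry group of the Urysohn space \cite{Sab19}. Among the questions that close \cite{Sab19}, Sabok asked whether it holds for the automorphism group of the Cuntz algebra $\cO_2$.

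For groups attached to $C^*$-algebras, the closest earlier result is due to Chand and Robert \cite{CR23}. Under mild assumptions on the algebra, they proved that the special unitary group has the \emph{invariant} automatic continuity property of Dowerk and Thom \cite{DT19}. This means that the target is required to have a basis of conjugation-invariant neighbourhoods of the identity. That requirement excludes the infinite symmetric group and the unitary group of $\ell^2$ with the strong topology.

The goal of this paper is to remove the restriction on the target for infinite $C^*$-algebras and to answer Sabok's question. Our starting point is the Lie theoretic method of Robert \cite{Rob19} and of Ando and Doucha \cite{AD23}. They describe closed normal subgroups of unitary groups by differentiating commutators, which produces Lie ideals, and then pass to approximately inner automorphisms. We apply this method to sets that are not closed, not normal and not subgroups. If countably many translates of $W$ cover $U(A)$, then the subspaces tangent to powers of $W$ still behave like Lie ideals, and each operation on them increases the exponent by a controlled amount.

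\begin{thmx}[see Theorem~\ref{thm:U}]
For every properly infinite unital $C^*$-algebra $A$, the group $U(A)$ with the norm topology has the automatic continuity property.
\end{thmx}

The case $A=B(\ell^2)$ is contained in Tsankov's work \cite{Ts13}. As far as we know, no non-discrete separable Banach--Lie group was previously known to have the property. Some infiniteness assumption is needed, since the conclusion fails for every separable unital $A$ with a tracial state (Proposition~\ref{prop:trace}).

Our main result concerns automorphism groups, with the topology of pointwise norm convergence.

\begin{thmx}[see Theorem~\ref{thm:Aut} and Corollary~\ref{cor:Cuntz}]
Let $A$ be a unital Kirchberg algebra such that $KK(A,A)$ is countable. Then $\Aut(A)$ has the automatic continuity property. In particular, this holds for $\Aut(\cO_n)$, $2\le n\le\infty$.
\end{thmx}

For the group $V(A)$ of approximately inner automorphisms there is a $K$-theoretic obstruction, and under the Universal Coefficient Theorem (UCT) it is the only one.

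\begin{thmx}[see Theorems~\ref{thm:V} and~\ref{thm:Pext}]
Let $A$ be a unital Kirchberg algebra satisfying the UCT. Then $V(A)$ has the automatic continuity property if and only if $\Pext(K_*(A),K_{*+1}(A))=0$.
\end{thmx}

The passage from unitaries to automorphisms follows the strategy of Ben Yaacov, Berenstein and Melleray \cite{BBM13}, who adapted the ample generics argument of Kechris and Rosendal \cite{KR07} to groups carrying a second, finer metric. What we add is that a generic action of a free group on a unital Kirchberg algebra by approximately inner automorphisms is amenable and outer. The classification theorem of Gabe and Szab\'o \cite{GS24}, preceded for $\cO_2$ by Suzuki's uniqueness theorem \cite{Su21}, then shows that such actions fall into countably many classes up to inner perturbations. Theorem A is what allows us to absorb these perturbations. We do not treat automorphism groups of stably finite algebras, such as UHF algebras.

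Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:first} develops the calculus of tangent subspaces and constructs some auxiliary actions on $\cO_\infty$. Theorem A is proved in Section~\ref{sec:U}. Section~\ref{sec:V} deals with $V(A)$, and Theorems B and C are derived in Section~\ref{sec:app}.

\section{Preliminaries and notation}\label{sec:prelim}
\subsection{Automatic continuity}
A subset $W$ of a group $G$ will be called \emph{countably syndetic} if $1\in W=W^{-1}$ and countably many left translates of $W$ cover $G$. Following \cite{RS07}, a topological group is \emph{$k$-Steinhaus} if $W^k$ is a neighbourhood of $1$ for every countably syndetic $W$. The next lemma is standard.

\begin{lemma}\label{lem:syndetic}
\begin{enumerate}
\item If $\rho\colon H\to G$ is a homomorphism and $W\subseteq G$ is countably syndetic, then so is $\rho^{-1}(W^2)\subseteq H$.
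\item A $k$-Steinhaus group has the automatic continuity property.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $G=\bigcup_n g_nW$, the sets $\rho^{-1}(g_nW)$ cover $H$. If $h$ belongs to one of them, then that set is contained in $h\rho^{-1}(W^2)$.

(2) Let $\pi$ be a homomorphism into a separable group and let $O$ be a symmetric open neighbourhood of $1$ in the target. Then $O$ is countably syndetic. By (1), $\pi^{-1}(O^{2k})$ is a neighbourhood of $1$.
\end{proof}

We use freely that analytic sets have the Baire property, as well as the theorems of Kuratowski--Ulam and Pettis; see \cite{Ke95}.

\subsection{Unitary groups and automorphism groups}
Let $A$ be a unital $C^*$-algebra. The unitary group $U(A)$ always carries the norm topology, and $U_A$ is its identity component. Its Lie algebra is the real Banach space $\fu(A)$ of skew-adjoint elements. For projections $e\le p$ in $A$ we set
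\[
\fu_p:=p\,\fu(A)\,p,\qquad \fm(e,p):=\{x\in\fu_p\mid exe=0=(p-e)x(p-e)\}.
\]
We also write $u_e(z):=1-e+ze$ for $z\in\T$. The algebra $A$ is \emph{properly infinite} if it contains two isometries with orthogonal ranges. It then contains an infinite sequence of such isometries.

If $A$ is separable, $\Aut(A)$ is a Polish group, and $V(A)$ denotes the closure of the subgroup of inner automorphisms. An automorphism $\alpha$ is \emph{asymptotically inner} if $\alpha=\lim_{t\to\infty}\Ad(u_t)$ for a continuous path $(u_t)_{t\ge0}$ in $U(A)$.

\subsection{Kirchberg algebras and actions of free groups}
A \emph{Kirchberg algebra} is a separable, nuclear, simple, purely infinite $C^*$-algebra. Unital Kirchberg algebras are properly infinite. We need the following parts of the Kirchberg--Phillips theory; see also \cite[Chapters 7 and 8]{Ror02}.

\begin{theorem}[\cite{KP00,Ph00}]\label{thm:KP}
Let $A$ be a unital Kirchberg algebra.
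\begin{enumerate}
\item There are isomorphisms $\theta_l\colon A\to A\otimes\cO_\infty$, $l\in\N$, such that $\theta_l(a)\to a\otimes1$ for every $a\in A$.
\item An automorphism $\alpha$ of $A$ is asymptotically inner if and only if $[\alpha]=1$ in $KK(A,A)$.
\item Every invertible element of $KK(A,A)$ that fixes $[1]\in K_0(A)$ is the class of an automorphism.
\end{enumerate}
\end{theorem}

Let $\F_n$ be the free group on $g_1,\dots,g_n$. We identify an action $\alpha$ of $\F_n$ on $A$ with the tuple $(\alpha_1,\dots,\alpha_n)$, where $\alpha_i=\alpha_{g_i}$. The action is \emph{outer} if $\alpha_g$ is not inner for any $g\ne1$. For a finitely supported function $\xi\colon\F_n\to A$ put
\[
\langle\xi,\xi\rangle:=\sum_h\xi(h)^*\xi(h),\quad \|\xi\|_2:=\|\langle\xi,\xi\rangle\|^{1/2},\quad (\tilde\alpha_g\xi)(h):=\alpha_g(\xi(g^{-1}h)).
\]
The action is \emph{amenable} as soon as there are finitely supported $\xi_m$ with $\langle\xi_m,\xi_m\rangle=1$ such that
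\begin{equation}\label{eq:QAP}
\|\xi_ma-a\xi_m\|_2\to0\quad(a\in A),\qquad \|\tilde\alpha_{g_i}\xi_m-\xi_m\|_2\to0\quad(1\le i\le n).
\end{equation}
This is the quasi-central approximation property; see \cite{OS21}. Free groups are exact, torsion-free and have the Haagerup property, so the next two theorems are special cases of the cited results.

\begin{theorem}[\cite{HK01}, {\cite[Theorem 8.5]{MN06}}]\label{thm:MN}
An equivariant $*$-homomorphism between separable $\F_n$-$C^*$-algebras which is a $KK$-equivalence is a $KK^{\F_n}$-equivalence.
\end{theorem}

\begin{theorem}[{\cite[Theorems 3.15 and 6.2]{GS24}}]\label{thm:GS}
Let $\alpha,\beta$ be amenable outer actions of $\F_n$ on a unital Kirchberg algebra $A$, and let $\iota_\alpha,\iota_\beta$ be the unital equivariant inclusions of $\C$. Let $x\in KK^{\F_n}((A,\alpha),(A,\beta))$ be invertible with $[\iota_\alpha]\otimes x=[\iota_\beta]$. Then $x$ is induced by a cocycle conjugacy. In particular, there are $\varphi\in\Aut(A)$ and $u_1,\dots,u_n\in U(A)$ such that
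\[
\beta_i=\Ad(u_i)\,\varphi\alpha_i\varphi^{-1}\qquad(1\le i\le n)
\]
and $[\varphi]$ is the image of $x$ in $KK(A,A)$.
\end{theorem}

\section{First results}\label{sec:first}
\subsection{Tangent subspaces}
In this subsection $A$ is any unital $C^*$-algebra.

\begin{definition}
A real linear subspace $L\subseteq\fu(A)$ is \emph{tangent} to a set $X\subseteq U(A)$ if there are a real Banach space $E$, an open neighbourhood $\Omega\subseteq E$ of $0$ and a $C^1$ map $f\colon\Omega\to A$ such that
\[
f(0)=1,\qquad f(\Omega)\subseteq X,\qquad L\subseteq df_0(E).
\]
\end{definition}

The use of an open mapping argument in part (3) below is in the spirit of \cite{Rob19,CR23}.

\begin{lemma}\label{lem:tangent}
\begin{enumerate}
\item If $L_j$ is tangent to $X_j$ for $j=1,2$, then $L_1+L_2$ is tangent to $X_1X_2$.
\item If $L$ is tangent to $X$ and $g\in U(A)$, then $gLg^*$ is tangent to $gXg^*$.
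\item If $\fu(A)$ is tangent to $X$, then $X$ is a neighbourhood of $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) use the map $(x_1,x_2)\mapsto f_1(x_1)f_2(x_2)$, and for (2) use $x\mapsto gf(x)g^*$. For (3), shrink $\Omega$ so that $\|f(x)-1\|<1$ on $\Omega$. Then $\log\circ f\colon\Omega\to\fu(A)$ is $C^1$, and its derivative at $0$ is the surjective operator $df_0$. By Graves' theorem \cite{Gr50}, its range is a neighbourhood of $0$. Now apply $\exp$.
\end{proof}

The following lemma is our substitute for normality. Note that the unitary $\sigma$ is not assumed to lie in any power of $W$.

\begin{lemma}\label{lem:symmetry}
Let $W\subseteq U(A)$ be countably syndetic and let $\sigma\in A$ be a self-adjoint unitary. If $L$ is tangent to $W^k$, then $\sigma L\sigma$ is tangent to $W^{3(k+4)}$.
\end{lemma}
\begin{proof}
Write $\sigma=u_e(-1)$ for a projection $e$. By Lemma~\ref{lem:syndetic}, the set $\{z\in\T\mid u_e(z)\in W^2\}$ is countably syndetic in $\T$, hence infinite. Pick three distinct points $z_1,z_2,z_3$ in it. They are not collinear, so there are real numbers $\lambda_j$ with $\sum_j\lambda_j=1$ and $\sum_j\lambda_jz_j=-1$. Since
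\begin{equation}\label{eq:Ad}
\Ad(u_e(z))(x)=exe+(1-e)x(1-e)+z\,ex(1-e)+\bar z\,(1-e)xe,
\end{equation}
we get $\Ad(\sigma)=\sum_j\lambda_j\Ad(u_e(z_j))$. Therefore
\[
\sigma L\sigma\subseteq\sum_{j=1}^3u_e(z_j)Lu_e(z_j)^*.
\]
By Lemma~\ref{lem:tangent}, each summand is tangent to $W^{k+4}$ and the sum is tangent to $W^{3(k+4)}$.
\end{proof}

\begin{remark}
Choosing instead $\sum_j\lambda_j=0$ and $\sum_j\lambda_jz_j=\ri$, we see that $[\ri e,L]$ is tangent to $W^{3(k+4)}$ for every projection $e$. In this sense tangent subspaces behave like the Lie ideals that appear in \cite{Rob19,AD23}.
\end{remark}

Next we produce a first supply of tangent subspaces. The diagonal argument is a version, for norm-convergent sums, of the one in \cite{RS07,KT10,Ts13}.

\begin{lemma}\label{lem:corner}
Let $W\subseteq U(A)$ be countably syndetic and let $(p_n)_{n\ge1}$ be pairwise orthogonal projections. There is $n$ such that $\fm(e,p_n)$ is tangent to $W^8$ for every projection $e\le p_n$.
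\end{lemma}
\begin{proof}
Write $U(A)=\bigcup_{n\ge1}h_nW$. We claim that some $n$ has the following property: for every $x\in\fu_{p_n}$ with $\|x\|<2^{-n}$ there is $w_x\in h_nW$ which commutes with $p_n$ and satisfies $w_xp_n=\exp(x)p_n$. Otherwise, choose a counterexample $x_n$ for each $n$. The unitary $u=\exp(\sum_nx_n)$ commutes with every $p_n$ and satisfies $up_n=\exp(x_n)p_n$. So it lies in none of the sets $h_nW$, which is absurd.

Fix such an $n$ and put $p=p_n$. Let $e\le p$. As in the preceding proof, there is $z\ne1$ with $g:=u_e(z)\in W^2$. Define
\[
f(x):=\exp(x)\,g\exp(-x)\,g^*\qquad(x\in\fu_p,\ \|x\|<2^{-n}).
\]
The unitary $w=w_0^*w_x$ belongs to $W^2$, commutes with $p$ and satisfies $wp=\exp(x)p$. Since $g-1\in pAp$, it follows that $f(x)=wgw^*g^*\in W^8$. The map $f$ is smooth, $f(0)=1$, and by \eqref{eq:Ad}
\[
df_0(x)=x-gxg^*=(1-z)\,ex(p-e)+(1-\bar z)\,(p-e)xe.
\]
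As $z\neq1$, the range of $df_0$ is $\fm(e,p)$.
\end{proof}

\subsection{Inner actions of free groups on $\cO_\infty$}
Amenable actions on Kirchberg algebras have been constructed in \cite{Su21,OS21}. We only need an approximate version, which has a direct proof.

\begin{lemma}\label{lem:model}
Let $n\ge1$.
\begin{enumerate}
\item For every $\varepsilon>0$ there are a homomorphism $u\colon\F_n\to U(\cO_\infty)$ and a finitely supported $\xi\colon\F_n\to\cO_\infty$ with $\langle\xi,\xi\rangle=1$ such that the action $\gamma=\Ad\circ u$ satisfies $\|\tilde\gamma_{g_i}\xi-\xi\|_2<\varepsilon$ for all $i$.
\item For every $g\in\F_n\setminus\{1\}$ there are a homomorphism $u\colon\F_n\to U(\cO_\infty)$ and a projection $q$ with $\|u_gqu_g^*-q\|=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose an integer $N\geq 2$ such that $\delta:=2/N$ satisfies $5\delta<\varepsilon^2$. For a reduced word $w$ of length $N$, let $m_w$ be the uniform probability measure on its $N$ non-trivial initial segments. Let $Y\subseteq\ell^1(\F_n)$ be the convex hull of these measures. If $g=g_i^{\pm1}$, then $gm_w$ is at distance $\delta$ from some $m_{w'}$: take for $w'$ the reduced form of $gw$, shortened or extended by one letter. By convexity, every point of $gY$ is within $\delta$ of $Y$.

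Let $X\subseteq Y$ be a finite set such that every point of $Y$ is within $\delta$ of $X$. Choose non-zero projections $p_x\in\cO_\infty$, $x\in X$, with sum $1$, and set
\[
\xi(h):=\sum_{x\in X}x(h)^{1/2}p_x .
\]
Then $\xi$ is finitely supported and $\langle\xi,\xi\rangle=1$.

Fix a generator $g=g_i$. Consider the bipartite graph on a left and a right copy of $X$ with edge set
\[
R:=\{(x,y)\in X\times X\mid \|gx-y\|_1\le5\delta\}.
\]
For every $x$ there is $y$ with $\|gx-y\|_1\le2\delta$, and for every $y$ there is such an $x$. So no vertex is isolated, and two left vertices at distance at most $3\delta$ have a common neighbour. Since $Y$ is convex, any two points of $X$ are joined by a chain in $X$ with steps at most $3\delta$. Hence the graph is connected.

Give each copy of $x$ the weight $[p_x]\in K_0(\cO_\infty)=\Z$. The two sides have the same total weight. Removing the leaves of a spanning tree one at a time, and putting $0$ on the other edges, we find integers $k_{xy}$, $(x,y)\in R$, such that
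\[
\sum_yk_{xy}=[p_x],\qquad\sum_xk_{xy}=[p_y].
\]
By \cite{Cu81}, a non-zero projection in $\cO_\infty$ can be split into non-zero projections with any prescribed classes having the correct sum, and non-zero projections with equal classes are equivalent. Thus there are non-zero projections $q_{xy},q'_{xy}$ of class $k_{xy}$ with $p_x=\sum_yq_{xy}$ and $p_y=\sum_xq'_{xy}$. Adding up partial isometries, we obtain a unitary $u_g$ with $u_gq_{xy}u_g^*=q'_{xy}$ for all $(x,y)\in R$. Then
\[
u_g\xi(g^{-1}h)u_g^*-\xi(h)=\sum_{(x,y)\in R}\big((gx)(h)^{1/2}-y(h)^{1/2}\big)q'_{xy}.
\]
Using $(\sqrt s-\sqrt t)^2\le|s-t|$, we get
\[
\|\tilde\gamma_g\xi-\xi\|_2^2\le\max_{(x,y)\in R}\|gx-y\|_1<\varepsilon^2 .
\]
Since $\F_n$ is free, the unitaries $u_{g_1},\dots,u_{g_n}$ define a homomorphism.

(2) Take a finite quotient $\Lambda$ of $\F_n$ in which $g$ is non-trivial, and a non-unital copy of $M_{|\Lambda|}(\C)$ in $\cO_\infty$. Let $u$ be the regular representation of $\Lambda$, extended by the identity on the complement of the unit of this copy. Any diagonal matrix unit can serve as $q$.
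\end{proof}

\section{Automatic continuity of $U(A)$}\label{sec:U}
Theorem A follows from the next result and Lemma~\ref{lem:syndetic}.

\begin{theorem}\label{thm:U}
Let $A$ be a properly infinite unital $C^*$-algebra. Then $U(A)$ is $192$-Steinhaus.
\end{theorem}

We need two linear lemmas. The first uses the geometric series familiar from the study of sums of commutators; compare \cite{Pop02}.

\begin{lemma}\label{lem:linear1}
Let $A$ be properly infinite and let $p\in A$ be a projection equivalent to $1$. There are projections $q,e_0,e_1,e_2\le p$, with $q$ equivalent to $1$, such that
\[
\fu_q\subseteq\fm(e_0,p)+\fm(e_1,p)+\fm(e_2,p).
\]
\end{lemma}
\begin{proof}
Let $w\in pAp$ be a partial isometry with $w^2=0$. Put $r=w^*w+ww^*$ and $s=w+w^*$. Then $e_w:=\frac12(r+s)$ is a projection below $p$. If $y\in\fu_{w^*w}$, the element $d=y-wyw^*$ lies in $\fu_r$ and satisfies $sds=-d$. Since $s$ acts as $1$ on $e_w$ and as $-1$ on $r-e_w$, this gives
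\begin{equation}\label{eq:offdiag}
y-wyw^*\in\fm(e_w,p)\qquad(y\in\fu_{w^*w}).
\end{equation}

As $pAp\cong A$ is properly infinite, we may choose a partial isometry $v\in pAp$ with $v^2=0$ such that $q:=v^*v$ is equivalent to $1$. Choose also $t_1,t_2\in qAq$ with orthogonal ranges and $t_j^*t_j=q$. The partial isometries $v$, $vt_1^*$, $vt_2^*$ have square zero. Let $e_0,e_1,e_2$ be the associated projections. For $y\in\fu_q$, \eqref{eq:offdiag} gives
\[
y-vyv^*\in\fm(e_0,p),\qquad t_jyt_j^*-vyv^*\in\fm(e_j,p)\quad(j=1,2).
\]
Set $\mu(y):=\frac12(t_1yt_1^*+t_2yt_2^*)$. Then $y-\mu(y)\in\sum_{j=0}^2\fm(e_j,p)$. The operator $\mu$ on $\fu_q$ has norm at most $\frac12$, so $\mathrm{id}-\mu$ is onto.
\end{proof}

\begin{lemma}\label{lem:linear2}
Let $A$ be properly infinite and let $q\in A$ be a projection equivalent to $1$. There are self-adjoint unitaries $\sigma_1,\sigma_2\in A$ such that
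\[
\fu(A)=\fu_q+\sigma_1\fu_q\sigma_1+\sigma_2\fu_q\sigma_2 .
\]
\end{lemma}
\begin{proof}
Write $q=q_1+q_2$, where each $q_j$ dominates a projection equivalent to $1$, and put $r=1-q$. Choose $v_j$ with $v_j^*v_j=r$ and $v_jv_j^*\le q_j$, and set
\[
\sigma_j:=v_j+v_j^*+(1-r-v_jv_j^*).
\]
These are self-adjoint unitaries with $\sigma_1(r+q_2)\sigma_1\le q$ and $\sigma_2(r+q_1)\sigma_2\le q$. Hence $\fu_{r+q_2}\subseteq\sigma_1\fu_q\sigma_1$ and $\fu_{r+q_1}\subseteq\sigma_2\fu_q\sigma_2$. Writing elements as $3\times3$ matrices with respect to $q_1,q_2,r$ shows that $\fu(A)=\fu_q+\fu_{r+q_2}+\fu_{r+q_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:U}]
Let $W\subseteq U(A)$ be countably syndetic. Apply Lemma~\ref{lem:corner} to the range projections of a sequence of isometries with orthogonal ranges. We obtain a projection $p$, equivalent to $1$, such that $\fm(e,p)$ is tangent to $W^8$ for all $e\le p$. By Lemmas~\ref{lem:linear1} and~\ref{lem:tangent}, there is a projection $q$, equivalent to $1$, such that $\fu_q$ is tangent to $W^{24}$.

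Take $\sigma_1,\sigma_2$ from Lemma~\ref{lem:linear2}. By Lemma~\ref{lem:symmetry}, each $\sigma_j\fu_q\sigma_j$ is tangent to $W^{84}$. Therefore $\fu(A)$ is tangent to $W^{24+84+84}=W^{192}$, and this set is a neighbourhood of $1$ by Lemma~\ref{lem:tangent}(3).
\end{proof}

In the opposite direction we have the following simple observation.

\begin{proposition}\label{prop:trace}
If $A$ is a separable unital $C^*$-algebra with a tracial state $\tau$, then $U(A)$ does not have the automatic continuity property.
\end{proposition}
\begin{proof}
The de la Harpe--Skandalis determinant \cite{HS84} is a homomorphism from $U_A$ to $\R/\tau(K_0(A))$ which sends $\exp(2\pi\ri h)$ to the class of $\tau(h)$, for self-adjoint $h$. It is therefore onto. Since $K_0(A)$ is countable, there is a non-zero homomorphism from $\R/\tau(K_0(A))$ to $\Q$. Thus $U_A$ has a proper subgroup $H$ of countable index, which is not open because $U_A$ is connected. As $U(A)/U_A$ is countable, so is $U(A)/H$. The action on this set is a discontinuous homomorphism from $U(A)$ into a separable permutation group.
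\end{proof}

\section{Automatic continuity of $V(A)$}\label{sec:V}
We now transfer Theorem~\ref{thm:U} to approximately inner automorphisms. No UCT assumption is made in this section.

\begin{theorem}\label{thm:V}
Let $A$ be a unital Kirchberg algebra all of whose approximately inner automorphisms are asymptotically inner. Then $V(A)$ is $778$-Steinhaus.
\end{theorem}

Until the end of the section, $A$ is as in the theorem and $G:=V(A)$. The semidirect product $\Gamma_n:=U(A)^n\rtimes G$ is a Polish group. It acts continuously on $G^n$ by
\[
(u_1,\dots,u_n;\varphi)\cdot(\alpha_1,\dots,\alpha_n):=\big(\Ad(u_i)\,\varphi\alpha_i\varphi^{-1}\big)_{i=1}^n .
\]
We call a tuple \emph{generic} if its orbit is non-meagre. The empty tuple also counts as generic. The proof of the theorem is preceded by three auxiliary results.

\begin{lemma}\label{lem:comeagre}
For every $n\ge1$, the amenable outer actions of $\F_n$ form a comeagre subset of $G^n$.
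\end{lemma}
\begin{proof}
Let $(a_j)$ be a dense sequence in $A$. For $m\ge1$, let $O_m$ be the set of $\alpha\in G^n$ for which there is a finitely supported $\xi\colon\F_n\to A$ with $\langle\xi,\xi\rangle=1$ and
\[
\|\xi a_j-a_j\xi\|_2<\tfrac1m\quad(j\le m),\qquad\|\tilde\alpha_{g_i}\xi-\xi\|_2<\tfrac1m\quad(i\le n).
\]
For $g\ne1$, let $O_{g,m}$ be the set of $\alpha\in G^n$ for which there is a projection $q\in A$ with
\[
\|qa_j-a_jq\|<\tfrac1m\quad(j\le m),\qquad\|\alpha_g(q)-q\|>\tfrac12 .
\]
All these sets are open. An action $\alpha$ lying in all of them satisfies \eqref{eq:QAP}. It is also outer, because for $g\neq 1$ the automorphism $\alpha_g$ moves the terms of a central sequence by more than $\frac12$, which no inner automorphism does. It remains to prove density.

Let $\alpha\in G^n$, let $u\colon\F_n\to U(\cO_\infty)$ be a homomorphism, and let $\theta_l$ be as in Theorem~\ref{thm:KP}(1). Put
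\[
\alpha^{(l)}_g:=\theta_l^{-1}\circ(\alpha_g\otimes\Ad(u_g))\circ\theta_l .
\]
These automorphisms are approximately inner. For $a\in A$ we have
\[
\|\alpha_g^{(l)}(a)-\alpha_g(a)\|=\|(\alpha_g\otimes\Ad(u_g))(\theta_l(a))-\theta_l(\alpha_g(a))\|\longrightarrow0,
\]
so $\alpha^{(l)}\to\alpha$ in $G^n$. Moreover, for each $b\in\cO_\infty$, the sequence $\theta_l^{-1}(1\otimes b)$ is central in $A$.

If $u$ and $\xi$ come from Lemma~\ref{lem:model}(1) with $\varepsilon=1/m$, the function $h\mapsto\theta_l^{-1}(1\otimes\xi(h))$ shows that $\alpha^{(l)}\in O_m$ for large $l$. If $u$ and $q$ come from Lemma~\ref{lem:model}(2), the projection $\theta_l^{-1}(1\otimes q)$ shows that $\alpha^{(l)}\in O_{g,m}$ for large $l$.
\end{proof}

\begin{proposition}\label{prop:orbits}
For every $n\ge1$, the generic tuples form a comeagre subset of $G^n$, which consists of countably many $\Gamma_n$-orbits.
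\end{proposition}
\begin{proof}
Let $\alpha,\beta\in G^n$ be amenable outer actions such that each $\alpha_i$ is joined to $\beta_i$ by a continuous path in $\Aut(A)$. We claim that they lie in the same orbit.

The paths define $n$ automorphisms of $B=C([0,1],A)$, hence an action of $\F_n$ on $B$. The evaluations $\ev_0\colon B\to(A,\alpha)$ and $\ev_1\colon B\to(A,\beta)$ are unital and equivariant. Forgetting the actions, they are homotopic to each other and are homotopy equivalences. By Theorem~\ref{thm:MN} they are $KK^{\F_n}$-equivalences. So $x:=[\ev_0]^{-1}\otimes[\ev_1]$ is invertible, and its image in $KK(A,A)$ is $1$. Since both evaluations are unital, $[\iota_\alpha]\otimes x=[\iota_\beta]$. Theorem~\ref{thm:GS} now gives $\beta_i=\Ad(u_i)\varphi\alpha_i\varphi^{-1}$ with $[\varphi]=1$. By Theorem~\ref{thm:KP}(2) we have $\varphi\in G$, which proves the claim.

By assumption, every element of $G$ is joined by a path to an inner automorphism. Since $U(A)$ has countably many path components, $G$ meets only countably many path components of $\Aut(A)$. By the claim and Lemma~\ref{lem:comeagre}, countably many orbits cover a comeagre subset of $G^n$. Every non-meagre orbit is one of these, and discarding the meagre ones leaves a comeagre set.
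\end{proof}

The next lemma and the tree construction that follows it are adapted from \cite[Section 6]{KR07} and \cite{BBM13}. We give the details because we have countably many generic orbits instead of a single one.

\begin{lemma}\label{lem:extension}
Let $n\ge0$ and let $\alpha\in G^n$ be generic. Let $P\subseteq G$ be non-meagre, let $Q\subseteq G$ be non-meagre in every non-empty open set, and let $N$ be an open neighbourhood of the identity in $\Gamma_{n+1}$. There are $\beta\in P$ and $\beta'\in Q$ such that $(\alpha,\beta)$ is generic and $(\alpha,\beta')\in N\cdot(\alpha,\beta)$.
\end{lemma}
\begin{proof}
For $\alpha'\in G^n$ let $C(\alpha')$ be the set of $\beta\in G$ such that $(\alpha',\beta)$ is generic. By Proposition~\ref{prop:orbits} and the Kuratowski--Ulam theorem, the set of $\alpha'$ for which $C(\alpha')$ is comeagre is itself comeagre. This set is $\Gamma_n$-invariant, so it contains the non-meagre orbit of $\alpha$. Thus $C(\alpha)$ is comeagre.

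Let $S$ be the closed subgroup of those elements of $\Gamma_{n+1}$ that map $\{\alpha\}\times G$ to itself. It acts continuously on this copy of $G$, and its orbits are the intersections of $\Gamma_{n+1}$-orbits with $\{\alpha\}\times G$. Hence $C(\alpha)$ is a union of countably many $S$-orbits, and the non-meagre ones among them have comeagre union. Choose $\beta\in P$ in this union.

Countably many translates of $N\cap S$ cover $S$, so $(N\cap S)\cdot\beta$ is non-meagre in $G$. This set is analytic, hence comeagre in some non-empty open set. It therefore contains a point $\beta'$ of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:V}]
Let $W\subseteq G$ be countably syndetic. In particular, $W$ is non-meagre. By Lemma~\ref{lem:syndetic}(1) and Theorem~\ref{thm:U}, there is $\varepsilon>0$ such that
\begin{equation}\label{eq:inner}
\Ad(u)\in W^{384}\qquad\text{whenever }u\in U(A),\ \|u-1\|\le\varepsilon .
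\end{equation}
For $\alpha,\beta\in G$, write $\alpha\sim_\eta\beta$ if $\alpha=\Ad(u)\beta$ for a unitary $u$ with $\|u-1\|\le\eta$. This relation is symmetric and invariant under conjugation. Moreover, $\alpha\sim_\eta\beta\sim_{\eta'}\gamma$ implies $\alpha\sim_{\eta+\eta'}\gamma$.

Suppose, towards a contradiction, that $Q:=G\setminus W^{389}$ is non-meagre in every non-empty open set. Fix a complete compatible metric $d$ on $G$ and put $\varepsilon_n=2^{-n-2}\varepsilon$. For finite binary words $s$ we construct $h_s\in G$ and, if $s\ne\emptyset$, also $\alpha_s\in G$, so that every tuple $(\alpha_{s|1},\dots,\alpha_{s|n})$ with $n=|s|$ is generic.

Start with $h_\emptyset=\mathrm{id}$. If the construction has reached a word $s$ of length $n$, Lemma~\ref{lem:extension} provides $\alpha_{s1}\in W$, $\alpha_{s0}\in Q$ and $\varphi_s\in G$ such that both extended tuples are generic and
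\begin{enumerate}
\item[(a)] $d(h_s\varphi_s,h_s)<2^{-n}$;
\item[(b)] $\varphi_s\alpha_{s|j}\varphi_s^{-1}\sim_{\varepsilon_n}\alpha_{s|j}$ for $1\le j\le n$;
\item[(c)] $\varphi_s\alpha_{s1}\varphi_s^{-1}\sim_{\varepsilon_n}\alpha_{s0}$.
\end{enumerate}
Set $h_{s0}:=h_s$ and $h_{s1}:=h_s\varphi_s$.

By (a), the limit $h_a:=\lim_nh_{a|n}$ exists for every $a\in\{0,1\}^{\N}$. Let $t=a|m$ with $m\ge1$. By (b), for every $n\ge m$ there is a unitary $u_n$ with $\|u_n-1\|\le\varepsilon_n$ and
\[
h_{a|n+1}\,\alpha_t\,h_{a|n+1}^{-1}=\Ad(u_n)\,h_{a|n}\,\alpha_t\,h_{a|n}^{-1}.
\]
The products $u_nu_{n-1}\cdots u_m$ converge in norm to a unitary within $\sum_{n\ge m}\varepsilon_n\le\varepsilon/4$ of $1$. Consequently,
\begin{equation}\label{eq:limit}
h_a\alpha_th_a^{-1}\sim_{\varepsilon/4}h_t\alpha_th_t^{-1}.
\end{equation}

Since $\{0,1\}^{\N}$ is uncountable, there are $a\ne b$ such that $h_a$ and $h_b$ lie in the same left translate of $W$. Exchanging them if necessary, we find a word $s$ such that $a$ extends $s1$ and $b$ extends $s0$. By \eqref{eq:limit} and (c),
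\[
h_a\alpha_{s1}h_a^{-1}\sim_{\varepsilon/4}h_s\varphi_s\alpha_{s1}\varphi_s^{-1}h_s^{-1}\sim_{\varepsilon/4}h_s\alpha_{s0}h_s^{-1}\sim_{\varepsilon/4}h_b\alpha_{s0}h_b^{-1}.
\]
Put $h=h_b^{-1}h_a\in W^2$. Then $\alpha_{s0}\sim_\varepsilon h\alpha_{s1}h^{-1}$, and $h\alpha_{s1}h^{-1}\in W^5$. By \eqref{eq:inner} we get $\alpha_{s0}\in W^{389}$, which contradicts $\alpha_{s0}\in Q$.

Thus the symmetric set $W^{389}$ is comeagre in some non-empty open set. By Pettis' theorem, $W^{778}$ is a neighbourhood of the identity.
\end{proof}

\section{Automorphism groups of Kirchberg algebras}\label{sec:app}
It remains to examine the hypothesis of Theorem~\ref{thm:V}. We begin with Theorem B.

\begin{theorem}\label{thm:Aut}
Let $A$ be a unital Kirchberg algebra such that $KK(A,A)$ is countable. Then $\Aut(A)$ has the automatic continuity property.
\end{theorem}
\begin{proof}
Let $H$ be the set of asymptotically inner automorphisms. By Theorem~\ref{thm:KP}(2), it is a subgroup of countable index in $\Aut(A)$. It is analytic, being the projection of the Borel set
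\[
\{(\alpha,u)\in\Aut(A)\times C([0,\infty),U(A))\mid\Ad(u_t)\to\alpha\},
\]
where the path space has the compact-open topology. By Pettis' theorem, $H$ is open, and hence closed. Since $H$ contains the inner automorphisms and is contained in their closure, $H=V(A)$.

Theorem~\ref{thm:V} therefore applies. Every homomorphism from $\Aut(A)$ into a separable group is continuous on the open subgroup $V(A)$, hence continuous.
\end{proof}

\begin{corollary}\label{cor:Cuntz}
Let $A$ be a unital Kirchberg algebra which satisfies the UCT and has finitely generated $K$-theory, for example $A=\cO_n$ with $2\le n\le\infty$. Then $\Aut(A)$ has the automatic continuity property and a unique Polish group topology.

Moreover, $\Aut(\cO_2)$ has no proper subgroup of countable index, and every homomorphism from $\mathrm{Out}(\cO_2)$ into a separable Hausdorff group is trivial.
\end{corollary}
\begin{proof}
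By the UCT, $KK(A,A)$ is finitely generated, so Theorem~\ref{thm:Aut} applies. The identity map into any Polish group topology on $\Aut(A)$ is then continuous, and it is a homeomorphism by the open mapping theorem.

Since $KK(\cO_2,\cO_2)=0$, the inner automorphisms are dense in $\Aut(\cO_2)$. This gives the assertion about $\mathrm{Out}(\cO_2)$. As $U(\cO_2)$ is connected \cite{Cu81}, so is $\Aut(\cO_2)$. A subgroup of countable index is open, by continuity of the action on its cosets, so it is the whole group.
\end{proof}

Finally we prove Theorem C. Put
\[
\Pext(A):=\Pext(K_0(A),K_1(A))\oplus\Pext(K_1(A),K_0(A)),
\]
where $\Pext\subseteq\mathrm{Ext}^1_{\Z}$ is the group of pure extensions. Let $A$ be a unital Kirchberg algebra satisfying the UCT. By \cite{RSc87}, the classes in $KK(A,A)$ that act as zero on $K$-theory form an ideal of square zero, which is identified with $\mathrm{Ext}^1_\Z(K_*(A),K_{*+1}(A))$ and so contains $\Pext(A)$. The classification of $*$-homomorphisms up to approximate unitary equivalence by $KL$-theory \cite{Lin02,Da05} says that
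\begin{equation}\label{eq:KL}
\alpha\in V(A)\iff[\alpha]-1\in\Pext(A)\qquad(\alpha\in\Aut(A)).
\end{equation}

\begin{theorem}\label{thm:Pext}
For a unital Kirchberg algebra $A$ satisfying the UCT, the following are equivalent:
\begin{enumerate}
\item $\Pext(A)=0$.
\item Every approximately inner automorphism of $A$ is asymptotically inner.
\item $V(A)$ has the automatic continuity property.
\item Every homomorphism $V(A)\to\T$ is continuous.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$ follows from \eqref{eq:KL} and Theorem~\ref{thm:KP}(2). The implication $(2)\Rightarrow(3)$ is Theorem~\ref{thm:V} together with Lemma~\ref{lem:syndetic}, and $(3)\Rightarrow(4)$ is trivial.

$(4)\Rightarrow(1)$: Products of elements of $\Pext(A)$ vanish, so by \eqref{eq:KL} the formula $\kappa(\alpha)=[\alpha]-1$ defines a homomorphism $\kappa\colon V(A)\to\Pext(A)$. If $y\in\Pext(A)$, then $1+y$ is invertible and acts as the identity on $K_0(A)$. By Theorem~\ref{thm:KP}(3) and \eqref{eq:KL}, $\kappa$ is onto.

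Suppose that $\Pext(A)\ne0$, and choose a non-trivial homomorphism $\chi\colon\Pext(A)\to\T$. Then $\chi\circ\kappa$ is non-trivial, but it is trivial on the dense subgroup of inner automorphisms. So it is discontinuous.
\end{proof}

\begin{remark}
Both alternatives occur beyond the setting of Theorem~\ref{thm:Aut}. If $K_0(A)$ is free of infinite rank and $K_1(A)=0$, then $KK(A,A)$ is uncountable and $V(A)$ has the automatic continuity property. If $K_0(A)=\Q$ and $K_1(A)=\Z$, then $\Pext(A)$ contains $\mathrm{Ext}^1_\Z(\Q,\Z)\neq0$. In that case $V(A)$ fails to have the property, although $U(A)$ has it.
\end{remark}

\end{document}
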